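\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,urlcolor=black,citecolor=black,linkcolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Mat}{\mathfrak{M}}
\newcommand{\hur}{\mathfrak{o}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\rg}{\mathsf{r}}
\DeclareMathOperator{\supp}{supp}

\title{Tight Groupoid C*-Algebras Without Hausdorff Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an inverse semigroup whose tight C*-algebra is not Morita equivalent to the C*-algebra of any twisted Hausdorff \'etale groupoid. The same algebra arises from the groupoid of germs of an action of a group of order $24$. Locally Hausdorff \'etale groupoids thus yield strictly more C*-algebras than Hausdorff ones.
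\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation}

Exel's tight groupoid (see \cite{Exel2008}) provides an \'etale groupoid model for the C*-algebra of an inverse semigroup. This groupoid is always locally Hausdorff but often not Hausdorff. Bice and Starling have extended the construction beyond the ample case in two ways, first so that the outcome is always Hausdorff (see \cite{BiceStarling2020}) and then so that it can be any locally compact locally Hausdorff \'etale groupoid (see \cite{BiceStarling2019}). Giving up Hausdorffness is costly, however. Convolution algebras then contain discontinuous functions, several basic structure theorems fail (see \cite{Exel2011}) and one has to contend with the singular ideal (see \cite{CEPSS} and \cite{GonzalesHume}).

So one may ask whether this cost is ever unavoidable. Does a non-Hausdorff groupoid ever give a C*-algebra that no Hausdorff groupoid gives? The Hausdorff cover of \cite{Timmermann} and \cite{BGHL} does not settle the matter, as it generally enlarges the algebra. On the other hand, a single C*-algebra can come from very different groupoids. The non-Hausdorff groupoid in \cite[Proposition 5.3]{BussExel} has a commutative C*-algebra, for example. Germs of actions of finite abelian groups can always be traded for a twisted Hausdorff groupoid (see Proposition \ref{Abelian} below), as can any groupoid whose C*-algebra is simple and classifiable (see \cite{Li2020}).

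Here we show that the answer is nevertheless yes. We construct a separable unital subhomogeneous C*-algebra $A$ with the following properties.
\begin{enumerate}
\item $A$ is the tight C*-algebra of a countable inverse semigroup.
\item $A$ is the C*-algebra of the groupoid of germs of an action of $\mathrm{SL}_2(\mathbb{F}_3)$ on a compact metrisable space.
\item $A$ is not Morita equivalent to the full or reduced C*-algebra of any second countable twisted Hausdorff \'etale groupoid.
\end{enumerate}
The groupoid in (2) is amenable and effective, its singular ideal is zero and Hausdorffness fails at just one unit.

Some obstructions to groupoid models were already known. Buss and Sims observed in \cite{BussSims} that untwisted groupoid C*-algebras are isomorphic to their opposites. Buss, Garcia and Pacheco showed in \cite{BGP} that $B(\ell^2)$ is not a reduced twisted Hausdorff \'etale groupoid C*-algebra and asked for a separable example, which $A$ provides. Closest to our argument is the construction by Li and Renault in \cite{LiRenault} of homogeneous C*-algebras without Cartan subalgebras, from which we take the idea that a groupoid model forces a vector bundle to split. The difficulty in our case is that the obstruction must survive twists, isotropy and Morita equivalence and yet still not apply to non-Hausdorff groupoids. We have not found a simple example, nor do we rule out Hausdorff models that are not \'etale.

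\subsection*{Outline}

In \S\ref{Groupoids} we define $A$, describe its spectrum and exhibit its two non-Hausdorff models. In \S\ref{Partners} we turn to an arbitrary twisted Hausdorff groupoid with liminal C*-algebra and call two irreducible representations `partners' if they live on the same orbit. The main point is Theorem \ref{Saturated}, which says that partnership respects closures and isolated points. This is where Hausdorffness first enters.

The spectrum of $A$ is designed so that closures and isolated points single out many subsets. We use this in \S\ref{Solitary} to show that, in any Hausdorff model of $A$, the representations that matter have no partners but themselves. In \S\ref{Splitting} we prove a splitting result for bundles coming from finite coverings. These ingredients are combined in \S\ref{Obstruction}, where Theorem \ref{Main} shows that a Hausdorff model would split a certain bundle over $S^7/\mathrm{SL}_2(\mathbb{F}_3)$, contrary to the Borsuk--Ulam theorem.

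\section{The Groupoids}\label{Groupoids}

Our groupoids are all \'etale, second countable and locally compact, with Hausdorff unit spaces. We write $\s$ and $\rg$ for the source and range maps and we view twists as Fell line bundles, as in \cite{Renault2008}.

\begin{dfn}
A \emph{Hausdorff model} of a C*-algebra $A$ is a Hausdorff groupoid $H$ with a Fell line bundle $L$ such that $A$ is Morita equivalent to $C^*_r(H,L)$ or $C^*(H,L)$.
\end{dfn}

Let $\mathbb{H}$ denote the quaternions and $\hur\subseteq\mathbb{H}$ the Hurwitz integers, with unit group
\[F=\{\pm1,\pm i,\pm j,\pm k,\tfrac12(\pm1\pm i\pm j\pm k)\}\cong\mathrm{SL}_2(\mathbb{F}_3).\]
The abelianisation of $F$ has order $3$. In particular, $F$ has no subgroup of index $2$.

Let $\iota$ be the trivial representation of $F$ and let $\sigma$ be the $2$-dimensional representation given by $F\subseteq\mathrm{SU}(2)$. Let $\Z_2=\{\pm1\}$ and fix a subgroup $\Z_3\subseteq F$ of order $3$. The set $\widehat F$ of irreducible representations consists of three characters and one $3$-dimensional representation, all trivial on $\Z_2$, together with $\sigma$ and its products with the two non-trivial characters. A generator of $\Z_3$ has the two primitive cube roots of unity as its eigenvalues in $\sigma$, so these two products have $\Z_3$-fixed vectors. Thus
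\begin{equation}\label{Missing}
\widehat F\setminus\{\sigma\}=\{\rho\in\widehat F:\rho\text{ has a non-zero vector fixed by }\Z_2\text{ or by }\Z_3\}.
\end{equation}

The group $F$ acts by left multiplication on $\mathbb{H}^2$, freely away from $0$, and hence on the $8$-dimensional torus
\[T=\mathbb{H}^2/\hur^2.\]
We are going to attach `whiskers' to $T$ which can be told apart by their Cantor--Bendixson structure. Take increasing finite subsets $D_n$ of the Cantor set $2^\mathbb{N}$ with dense union. For $j\geq1$, let
\[K_j=(2^\mathbb{N}\times\{\infty\})\cup\bigcup_n(D_n\times\{n\}\times[0,\omega^{j-1}]).\]
This is a closed subspace of the product of $2^\mathbb{N}$ with the one-point compactification of $\mathbb{N}\times[0,\omega^{j-1}]$, where $[0,\omega^{j-1}]$ is an ordinal interval. The perfect kernel of $K_j$ is $Q_j=2^\mathbb{N}\times\{\infty\}$. All other points have rank less than $j$ and, for each $k<j$, every point of $Q_j$ is a limit of points of rank $k$.

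Let $C_3,C_4,\ldots$ enumerate the finite subgroups of $T$ and consider the finite $F$-sets
\[\Omega_1=F/F,\qquad\Omega_2=F/\Z_2\sqcup F/\Z_3\qquad\text{and}\qquad\Omega_j=F\quad\text{for }j\geq3.\]

\begin{dfn}
Let $Z$ be the one-point compactification of $\bigsqcup_{j,n}\Omega_j\times K_j\times\{n\}$, with $F$ acting on the first coordinate. We say the points of $\Omega_j\times K_j\times\{n\}$ have \emph{type $j$}. Define closed subgroups $T_z\subseteq T$, for $z\in Z$, by
\[T_z=\begin{cases}T&\text{if }z=\infty,\\ \{0\}&\text{if $z$ has type $1$ or $2$},\\ gC_j&\text{if $z=(g,k,n)$ has type $j\geq3$}.\end{cases}\]
Let $G$ be the groupoid of germs of the diagonal action of $F$ on the compact space
\[X=\{(t,z)\in T\times Z:t\in T_z\}\]
and let $A=C^*_r(G)$.
\end{dfn}

We identify $T$ with $T\times\{\infty\}\subseteq X$ and call the remaining points of $X$ \emph{whisker points}, giving $(t,z)$ the type of $z$. Write $F_x$ for the stabiliser of $x\in X$ and $N_x$ for the subgroup fixing a whole neighbourhood of $x$. If $x$ is a whisker point then $N_x=F_x$, and this group is trivial when the type is at least $3$. Torsion points are dense in $T$ and each lies in infinitely many $C_j$, so every $t\in T$ is a limit of whisker points of arbitrarily large type. In particular $N_t$ is trivial.

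Every irreducible representation of $C(X)\rtimes F$ is induced from some $x\in X$ and $\rho\in\widehat{F_x}$ (see \cite{Williams}). We denote it by $\pi_{x,\rho}$, or just $\pi_x$ when $\rho$ is trivial. The convolution algebra of $G$ is a quotient of $C(X)\rtimes F$, the kernel being the common kernel of the regular representations of $G$. So it is already complete and $A=C^*(G)$ too. The regular representation at $x$ is induced from $\ell^2(F_x/N_x)$, which means the spectrum of $A$ is
\[P=\{\pi_{x,\rho}:\rho\text{ is trivial on }N_x\}.\]
All these representations have dimension at most $24$.

Let $c:P\to X/F$ be the continuous map taking $\pi_{x,\rho}$ to the orbit of $x$. For $W\subseteq X$, let $P_W=c^{-1}[FW/F]$. Thus $P_T$ is the spectrum of the quotient $C(T)\rtimes F$ of $A$, and we identify $P_{\{0\}}$ with $\widehat F$. Note that $c$ is a homeomorphism over the whisker points and also over the points of $T$ with trivial stabiliser.

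\begin{prp}\label{Limits}
Say $x_n\to t\in T$ and $F_{x_n}=N_{x_n}=F'$, for all $n$. Then $(\pi_{x_n})$ converges to each $\pi_{t,\rho}$ for which $\rho$ has a non-zero $F'$-fixed vector, and it has no other cluster points.
\end{prp}

\begin{proof}
The $\pi_{x_n}$ all act on $\ell^2(F/F')$. They converge pointwise in norm to the representation induced from $t$ and $\ell^2(F_t/F')$. So their limits and cluster points in $P$ are exactly the irreducible summands of this representation.
\end{proof}

\begin{rmk}\label{Essential}
The only unit of $G$ that can not be separated from another arrow is $0\in T$, where the whisker points of types $1$ and $2$ accumulate. By Proposition \ref{Limits}, the regular representation at $0$ is weakly contained in those at the other units. The singular ideal of $G$ is therefore zero, i.e. $A$ is also the essential C*-algebra of $G$.
\end{rmk}

A Fourier transform along $T$ gives a second model for $A$.

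\begin{prp}\label{Ample}
There is an ample groupoid $\mathcal{G}$ with $A\cong C^*_r(\mathcal{G})=C^*(\mathcal{G})$.
\end{prp}

\begin{proof}
Let $\Lambda=\widehat T\rtimes F$ act on $Z$ through $F$, so that $C(Z)\rtimes\Lambda\cong C(T\times Z)\rtimes F$. Put $\Lambda_\infty=\{1\}$ and $\Lambda_z=T_z^\perp\rtimes F_z$, for $z\neq\infty$. These groups form an open normal subgroupoid of $\Lambda\ltimes Z$, and we let $\mathcal{G}$ be the quotient. This is ample, as $Z$ is totally disconnected.

The regular representation of $\mathcal{G}$ at $z$ acts on $\ell^2(\Lambda/\Lambda_z)$. For $z\neq\infty$, the Fourier transform identifies it with $\bigoplus_{t\in T_z}\pi_{(t,z)}$, while for $z=\infty$ it is a faithful representation of $C(T)\rtimes F$. Thus $C^*_r(\mathcal{G})$ and $A$ are the same quotient of $C(Z)\rtimes\Lambda$.

Any representation of $C^*(\mathcal{G})$ gives one of $C(Z)\rtimes\Lambda$ which kills $(1-\gamma)1_U$ whenever $U$ is clopen and $\gamma\in\Lambda_z$, for all $z\in U$. The relations with $\gamma\in\widehat T$ make it factor through $C(X)\rtimes F$, and those with $\gamma\in F$ then make it factor through $A$. So the full and reduced norms agree.
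\end{proof}

\section{Partners}\label{Partners}

We now examine what a Hausdorff model says about the spectrum.

\begin{center}
\textbf{From now on, $L$ is a Fell line bundle over a Hausdorff groupoid $H$\\ and $B$ is $C^*_r(H,L)$ or $C^*(H,L)$. We assume $B$ is liminal.}
\end{center}

So $\pi[B]$ is the algebra of compact operators on $\Hi_\pi$, for each $\pi$ in the spectrum $\widehat B$, which is a second countable $T_1$ space. Let $D=C_0(H^{(0)})$ and let $\Phi:B\to D$ be the conditional expectation extending restriction to $H^{(0)}$. The regular representation $\lambda_u$ at a unit $u$ has a cyclic vector $\delta_u$ with
\[\langle\lambda_u(b)\delta_u,\delta_u\rangle=\Phi(b)(u).\]
Write $H(u)$ for the isotropy group at $u$ and $B_u$ for its reduced twisted group C*-algebra. The next two results are twisted versions of familiar facts about liminal groupoid C*-algebras (see \cite{Clark}).

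\begin{prp}\label{Orbits}
For each $\pi\in\widehat B$, we have a closed discrete orbit $O_\pi\subseteq H^{(0)}$ with
\[\Hi_\pi=\bigoplus_{u\in O_\pi}\Hi_\pi(u),\]
where $\Hi_\pi(u)$ is a non-zero finite dimensional space on which $D$ acts by evaluation at $u$. Each $\xi\in L_\gamma$ with $\s(\gamma)\in O_\pi$ acts as an operator $\Hi_\pi(\s(\gamma))\to\Hi_\pi(\rg(\gamma))$, and $\pi(b)$ is the sum of the operators given by the values of $b\in C_c(H,L)$. The resulting projective representation $\pi^u$ of $H(u)$ on $\Hi_\pi(u)$ is irreducible. Every orbit of $H$ is of the form $O_\pi$.
\end{prp}

\begin{proof}
As $D$ acts non-degenerately by compact operators, we get such a decomposition over some closed discrete set $O_\pi$. If $b$ is supported on an open bisection containing $\gamma$ then $\pi(b)$ maps $\Hi_\pi(\s(\gamma))$ into $\Hi_\pi(\rg(\gamma))$, scaling norms by $|b(\gamma)|$. So this restriction depends only on $b(\gamma)$. Any $H(u)$-invariant subspace of $\Hi_\pi(u)$ can be moved along the orbit of $u$ to give a $B$-invariant subspace of $\Hi_\pi$. Thus $O_\pi$ is a single orbit and $\pi^u$ is irreducible. Lastly, evaluation at any unit $u$ extends to a pure state of $B$, whose GNS representation $\pi$ satisfies $u\in O_\pi$.
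\end{proof}

Let $\widehat B(u)=\{\pi\in\widehat B:u\in O_\pi\}$.

\begin{prp}\label{Fibres}
The set $\widehat B(u)$ consists of the irreducible representations weakly contained in $\lambda_u$. Moreover, $\pi\mapsto\pi^u$ is a homeomorphism from $\widehat B(u)$ onto $\widehat{B_u}$.
\end{prp}

\begin{proof}
As the orbit of $u$ is closed, every irreducible representation weakly contained in $\lambda_u$ lies in $\widehat B(u)$. Take $h\in C_c(H^{(0)})$ with $h(u)=1$ which vanishes on the rest of the orbit. Then $\lambda_u(h)$ is a full projection in $\lambda_u[B]$ with corner $B_u$. So $\pi\mapsto\pi^u$ is a homeomorphism from the spectrum of $\lambda_u[B]$ onto $\widehat{B_u}$.

In particular, the twisted regular representation of $H(u)$ weakly contains a finite dimensional representation $\rho$. Tensoring with $\overline\rho$, we see that the untwisted regular representation weakly contains $\rho\otimes\overline\rho$ and hence the trivial representation. Thus $H(u)$ is amenable and $\pi^u$ factors through $B_u$, for every $\pi\in\widehat B(u)$. So if $\lambda_u(a)=0$ then $\pi(hbab'h)=0$, for all $b,b'\in B$, and hence $\pi(a)=0$.
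\end{proof}

\begin{dfn}
We call $\pi,\tau\in\widehat B$ \emph{partners} if $O_\pi=O_\tau$. The \emph{saturation} of $W\subseteq\widehat B$ is the set of all partners of its elements, and $W$ is \emph{saturated} if it equals its saturation. We call $\pi$ \emph{solitary} if $\{\pi\}$ is saturated.
\end{dfn}

If $\pi$ is solitary and $u\in O_\pi$ then $B_u$ has only one irreducible representation, so
\begin{equation}\label{CentralType}
B_u=\mathrm{End}(\Hi_\pi(u))\qquad\text{and}\qquad|H(u)|=(\dim\Hi_\pi(u))^2.
\end{equation}

\begin{thm}\label{Saturated}
The saturation of any open subset of $\widehat B$ is open. If $W\subseteq\widehat B$ is saturated then so are its closure and its set of isolated points.
\end{thm}

\begin{proof}
Any open subset of $\widehat B$ is the spectrum $\widehat I$ of some ideal $I$. By Proposition \ref{Fibres} and the cyclicity of $\delta_u$,
\[\widehat B(u)\cap\widehat I\neq\emptyset\quad\Leftrightarrow\quad\lambda_u[I]\neq\{0\}\quad\Leftrightarrow\quad\exists a\in I\ (\Phi(a)(u)\neq0).\]
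The units satisfying these conditions form an invariant set $U$, which is open because each $\Phi(a)$ is continuous. The saturation of $\widehat I$ is then the open set of all $\pi$ that do not vanish on $C_0(U)$. It follows that interiors of saturated sets are saturated. Taking complements, so are closures.

Now say $W$ is saturated and $\pi\in\widehat B(u)$ is isolated in $W$. Then $\pi^u$ is a clopen point of $\widehat{B_u}$, so $B_u$ has a non-zero finite dimensional ideal. The twisted regular representation of $H(u)$ thus has a non-zero finite dimensional subrepresentation. The squared moduli of its matrix entries have a constant positive sum, even though they vanish at infinity. Hence $H(u)$ is finite and so is $\widehat B(u)$. If $W'$ is open and $W'\cap W=\{\pi\}$ then the saturation of $W'$ is an open set meeting $W$ in $\widehat B(u)$. As $\widehat B$ is $T_1$, each point of $\widehat B(u)$ is isolated in $W$.
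\end{proof}

\begin{rmk}
This fails for the non-Hausdorff groupoid $G$. Indeed, the representations $\pi_x$ with $x$ of type $1$ accumulate at $\iota$ but at no other element of $\widehat F$, even though all of $\widehat F$ lives on the one orbit $\{0\}$.
\end{rmk}

\begin{prp}\label{Closed}\
\begin{enumerate}
\item If $u_n\in O_{\pi_n}$ and $u_n\to u$ then a subsequence of $(\pi_n)$ converges to a point of $\widehat B(u)$.
\item If $\pi_n\to\pi$ and $\tau_n$ is a partner of $\pi_n$ then a subsequence of $(\tau_n)$ converges to a partner of $\pi$.
\end{enumerate}
\end{prp}

\begin{proof}\
\begin{itemize}
\item[(1)] Unit vectors in $\Hi_{\pi_n}(u_n)$ define states on $B$. After passing to a subsequence, these converge to a state $\phi$ extending evaluation at $u$. In the GNS representation of $\phi$, the algebra $D$ acts through the closed orbit of $u$. So any irreducible $\tau$ weakly contained in this representation lies in $\widehat B(u)$. It is also weakly contained in the direct sum of any infinitely many $\pi_n$, which means $\pi_n\to\tau$.
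\item[(2)] Take $u\in O_\pi$. If $h\in D$ and $h(u)\neq0$ then $\pi_n(h)\neq0$, for all large $n$. So we have $u_n\in O_{\pi_n}=O_{\tau_n}$ with $u_n\to u$, and (1) applies.\qedhere
\end{itemize}
\end{proof}

\section{Solitary Representations}\label{Solitary}

As liminality is Morita invariant, the previous section applies to any Hausdorff model of $A$. By \cite{BGR}, Morita equivalent separable C*-algebras are stably isomorphic. Let $\mathbb{K}$ denote the compact operators on $\ell^2$.

\begin{center}
\textbf{In this section we assume $B\otimes\mathbb{K}=A\otimes\mathbb{K}$ and identify $\widehat B$ with $P$.}
\end{center}

\begin{prp}\label{Marked}
The representations $\iota$ and $\sigma$ are solitary. Also $P_T$ is saturated, as is $P_C$, for every finite subgroup $C\subseteq T$.
\end{prp}

\begin{proof}
Let $P^{(k)}$ be the $k$th Cantor--Bendixson derivative of $P$ and put
\[R_k=P^{(k)}\setminus P^{(k+1)}\qquad\text{and}\qquad Q=\bigcap_kP^{(k)}.\]
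These sets and their closures are saturated, by Theorem \ref{Saturated}.

Now $P\setminus P_T$ is a disjoint union of clopen copies of the spaces $K_j$. By Proposition \ref{Limits} with $F'$ trivial, each point of $P_T$ is a limit of points in copies of the perfect kernels $Q_j$ and also, for each $k$, a limit of points of rank $k$. Thus $Q$ consists of $P_T$ and the copies of the $Q_j$, while $P_T\subseteq\overline{R_k}$, for all $k$. A copy of $Q_j$ is contained in $\overline{R_k}$ if $k<j$, whereas the whole copy of $K_j$ is disjoint from $\overline{R_k}$ if $k\geq j$. Hence
\[P_T=\bigcap_k\overline{R_k}\]
is saturated, and so is the union $\mathcal{Q}_j$ of the copies of $Q_j$ in type $j$, as
\[\mathcal{Q}_j=(Q\cap\overline{R_{j-1}})\setminus\overline{R_j}.\]
By Proposition \ref{Limits} and \eqref{Missing}, the saturated set $\overline{\mathcal{Q}_j}\cap P_T$ is
\[\{\iota\}\quad\text{if }j=1,\qquad\widehat F\setminus\{\sigma\}\quad\text{if }j=2\qquad\text{and}\qquad P_{C_j}\quad\text{if }j\geq3.\]
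Taking $C_j=\{0\}$ shows that $\widehat F$ is saturated, and hence so is $\{\sigma\}$.
\end{proof}

Next we pass from finite subgroups to individual points, by moving along circles. The open ball of radius $1/2$ in $\mathbb{H}^2$ embeds in $T$, and we let
\[Y=\{\pi_v:v\in\mathbb{H}^2\text{ and }0<|v|<1/2\}\subseteq P_T.\]

\begin{thm}\label{YSolitary}
Every $\pi\in Y$ is solitary.
\end{thm}

\begin{proof}
Take $a,b\in\hur$ with $a\neq0$, let $m$ be a positive multiple of $|a|^2$ and put
\[v=(ma,mb+1)\in\hur^2.\]
We claim that $v$ and $gv$ are linearly independent modulo every prime $p$, for each $g\in F\setminus\{\pm1\}$. Indeed, say $xv\in p\hur^2$, where $x=\alpha+\beta g$ and $\alpha,\beta\in\Z$. If $p$ divides $m$ then the second coordinate gives $x\in p\hur$. Otherwise $p$ does not divide $m|a|^2$, and multiplying the first coordinate by $\overline a$ again gives $x\in p\hur$. As $\Z[g]$ is the full ring of integers of $\mathbb{Q}(g)$, it follows that $p$ divides $\alpha$ and $\beta$.

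So $\Z v+\Z gv$ is a primitive sublattice, i.e. $sv+tgv\in\hur^2$ with $s,t\in\mathbb{R}$ forces $s,t\in\Z$. Thus the points $tv\in T$ with $0\leq t\leq1/2$ lie in distinct $F$-orbits, and they have trivial stabilisers unless $t$ is $0$ or $1/2$.

Fix $N\geq1$ and put $t_k=k/2N$. For $0\leq k\leq N$, let $\partial_k=P_{\{t_kv\}}$, and for $1\leq k\leq N$, let
\[I_k=\{\pi_{tv}:t_{k-1}<t<t_k\}.\]
Each $I_k$ is homeomorphic to an interval and $\overline{I_k}=\partial_{k-1}\cup I_k\cup\partial_k$, by Proposition \ref{Limits}. The set $P_{\mathbb{R}v}$ is the closure of the union of the $P_C$, for finite subgroups $C$ of the circle $\mathbb{R}v\subseteq T$. So it is saturated, by Proposition \ref{Marked} and Theorem \ref{Saturated}. Removing $P_C$, for the subgroup $C$ generated by $t_1v$, we see that $I=I_1\cup\ldots\cup I_N$ is saturated too.

Each $I_l$ is clopen in $I$. So the points of $I_k$ having a partner in $I_l$ form an open subset of $I_k$, by Theorem \ref{Saturated}, which is also closed, by Proposition \ref{Closed} (2). As $I_k$ is connected, either all or none of its points have a partner in $I_l$.

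We now show by induction that each $I_k$ and $\partial_k$ is saturated, starting from $\partial_0=\widehat F$. Assume this for all smaller indices and say the points of $I_k$ have partners in $I_l$. Then $l\geq k$, by the inductive hypothesis. Letting points of $I_k$ converge to a point of the saturated set $\partial_{k-1}$, Proposition \ref{Closed} (2) shows that $\overline{I_l}$ meets $\partial_{k-1}$, whence $l=k$. Thus $I_k$ is saturated and so is $\partial_k=\overline{I_k}\setminus(\partial_{k-1}\cup I_k)$.

For $0<k<N$, the set $\partial_k$ is a singleton. As $N$ was arbitrary, $\pi_{tv}$ is solitary, for all rational $t\in(0,1/2)$. When $m\to\infty$, the length of $v$ tends to infinity and its direction tends to that of $(a,b)$. Solitary representations are therefore dense in $Y$.

Finally, say $\pi\in Y$ has a partner $\tau\neq\pi$. Then $c(\tau)\neq c(\pi)$, so $\tau$ and $\pi$ have disjoint open neighbourhoods $W$ and $W'$. The saturation of $W$ meets $W'$ in an open neighbourhood of $\pi$ with no solitary points, contradicting density.
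\end{proof}

\section{Splitting}\label{Splitting}

The results in this section are purely topological. Let $\Theta$ be a finite group with a $2$-cocycle $\omega$. Its twisted group algebra $\Mat$ is spanned by unitaries $(w_g)_{g\in\Theta}$ satisfying $w_gw_h=\omega(g,h)w_{gh}$.

Say $\Theta$ acts by deck transformations on a finite covering $\mathcal{A}\to M$, and this action lifts to an $\omega$-projective action on a complex line bundle $\ell$ over $\mathcal{A}$. Then the direct image $\mathcal{L}$, with fibres
\[\mathcal{L}_y=\bigoplus_{a\in\mathcal{A}_y}\ell_a,\]
is a bundle of $\Mat$-modules over $M$.

\begin{prp}\label{Split}
Assume $M$ is a connected manifold whose fundamental group has no subgroup of index $2$. If $\Mat$ is simple, $e\in\Mat$ is a minimal projection and $e\mathcal{L}$ has rank $2$ then $e\mathcal{L}$ is a sum of two line bundles.
\end{prp}

\begin{proof}
Each $\Theta$-orbit in $\mathcal{A}_y$ gives a non-zero summand of the module $\mathcal{L}_y$, so there are at most two orbits. If there are two then $\mathcal{A}/\Theta$ is a double covering of $M$. This has to be disconnected, and its components split $e\mathcal{L}$.

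So assume $\Theta$ is transitive on fibres and let $\mathcal{A}'$ be a component of $\mathcal{A}$. All points of $\mathcal{A}'$ have the same stabiliser $\Delta$. The twisted group algebra of $\Delta$ acts on the line $\ell_a$ by a character, which varies continuously with $a\in\mathcal{A}'$ and is thus constant. Let $q\in\Mat$ be the minimal projection of this subalgebra corresponding to that character. For $a\in\mathcal{A}'_y$, multiplication then gives an isomorphism
\begin{equation}\label{Induced}
\Mat q\otimes\ell_a\cong\mathcal{L}_y.
\end{equation}
In particular, $\dim e\Mat q=2$, so $q\Mat q$ is the algebra of $2\times2$ matrices.

Let $\Theta'$ be the subgroup of $\Theta$ preserving $\mathcal{A}'$. Then $\Theta'/\Delta$ acts freely and transitively on the fibres of the connected covering $\mathcal{A}'\to M$, so it is a quotient of $\pi_1(M)$. For $g\in\Theta'$, the unitary $w_g$ commutes with $q$, because the character is constant on $\mathcal{A}'$. Thus $w_gq$ is a unitary in $q\Mat q$. Up to a scalar, the unique trace on $\Mat$ is the coefficient at the identity, so $w_gq$ has non-zero trace iff $g\in\Delta$. But the square of a traceless $2\times2$ unitary is a non-zero scalar, so $g^2\in\Delta$, for all $g\in\Theta'$.

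Thus $\Theta'/\Delta$ is a $2$-group and hence trivial, by our assumption on $\pi_1(M)$. So $\mathcal{A}'$ maps homeomorphically onto $M$, and \eqref{Induced} yields $e\mathcal{L}\cong\mathbb{C}^2\otimes\ell|_{\mathcal{A}'}$.
\end{proof}

The bundle we will apply this to is the following. Let $F$ act on the unit sphere $S^7\subseteq\mathbb{H}^2$ and put
\[\mathcal{E}=S^7\times_F\sigma.\]
This is a rank $2$ complex vector bundle over $S^7/F$.

\begin{prp}\label{NonSplit}
The bundle $\mathcal{E}$ has no line subbundle.
\end{prp}

\begin{proof}
As $S^7/F$ is a rational homology sphere with first homology group $\Z/3$, we have $H^2(S^7/F;\Z)\cong\Z/3$. But $H^2(\mathbb{RP}^7;\Z)\cong\Z/2$, so every complex line bundle over $S^7/F$ becomes trivial when pulled back to $\mathbb{RP}^7=S^7/\{\pm1\}$. A line subbundle of $\mathcal{E}$ would thus give a nowhere vanishing section of the pullback of $\mathcal{E}$. As $\sigma(-1)=-1$, this would be a continuous odd map $S^7\to\mathbb{C}^2\setminus\{0\}$, contradicting the Borsuk--Ulam theorem.
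\end{proof}

\section{The Obstruction}\label{Obstruction}

It remains to find $\mathcal{E}$ inside a Hausdorff model. The idea is to look at the arrows leading from units near $O_\iota$ to units near $O_\sigma$.

\begin{thm}\label{Main}
The C*-algebra $A$ has no Hausdorff model.
\end{thm}

\begin{proof}
Say it does, so that $B\otimes\mathbb{K}=A\otimes\mathbb{K}$ as in \S\ref{Solitary}. Throughout the proof, $\tau$ stands for $\iota$ or $\sigma$. Take $u_\tau\in O_\tau$. By Proposition \ref{Marked} and \eqref{CentralType}, $\Theta_\tau=H(u_\tau)$ is a finite group of order $m_\tau^2$, for some $m_\tau$, and $\Mat_\tau=B_{u_\tau}$ is the algebra of $m_\tau\times m_\tau$ matrices.

\emph{Local charts.} As $H$ is Hausdorff, we have disjoint open bisections $U_g\ni g$, for $g\in\Theta_\tau$. As $\Theta_\tau$ is finite, we can shrink them so that they all have source and range equal to one neighbourhood $U_\tau$ of $u_\tau$ and satisfy $U_gU_h=U_{gh}$. Shrinking further, we have continuous unit sections $w_g$ of $L$ over $U_g$, which multiply according to a cocycle with values in $C(U_\tau,\mathbb{T})$. On a small enough neighbourhood, this cocycle is its value at $u_\tau$ times the exponential of a real valued cocycle, and averaging over $\Theta_\tau$ shows the latter is a coboundary. So we may assume the cocycle is constant and identify the span of the $w_g$ with $\Mat_\tau$.

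The orbits $O_\rho$, for $\rho\in\widehat F$, are closed and discrete, and only $O_\tau$ contains $u_\tau$. So we may also assume that $u_\tau$ is the only point of $U_\tau$ in any of them. Take a $\Theta_\tau$-invariant $f_\tau\in C_c(U_\tau,[0,1])$ equal to $1$ near $u_\tau$ and a minimal projection $e_\tau\in\Mat_\tau$. Put
\[p_\tau=f_\tau e_\tau\in B.\]
Then $\tau(p_\tau)$ is a rank one projection, while $\rho(p_\tau)=0$, for all other $\rho\in\widehat F$.

We claim that, for all sufficiently small non-zero $v\in\mathbb{H}^2$,
\begin{equation}\label{ZeroOne}
f_\tau=1\quad\text{on}\quad O_{\pi_v}\cap\supp f_\tau.
\end{equation}
If not, we would have $v_n\to0$ and $u_n\in O_{\pi_{v_n}}\cap\supp f_\tau$ with $f_\tau(u_n)<1$. We may assume $u_n\to u\in U_\tau$. By Proposition \ref{Closed} (1), $\widehat B(u)$ contains a cluster point of $(\pi_{v_n})$, which must lie in $\widehat F$. Thus $u=u_\tau$ and $f_\tau(u_n)=1$ eventually, a contradiction. In particular, $\pi_v(f_\tau)$ and $\pi_v(p_\tau)$ are projections, for all small non-zero $v$.

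\emph{The bundle.} Let $\mathbb{B}\subseteq\mathbb{H}^2$ be a closed ball about $0$ of radius less than $1/2$ on which \eqref{ZeroOne} holds away from $0$. The quotient $(C(\mathbb{B})\rtimes F)\otimes\mathbb{K}$ of $A\otimes\mathbb{K}$ consists of the continuous functions from $\mathbb{B}$ to the compact operators on $\ell^2(F)\otimes\ell^2$ that are equivariant for the right regular representation of $F$. Evaluation at $v\neq0$ is $\pi_v$.

Identifying $B$ with a corner of $B\otimes\mathbb{K}$, each $p_\tau$ becomes such a function, with projections as values. The range of $p_\tau(0)$ carries the dual of the representation $\tau$, which is equivalent to $\tau$. Shrink $\mathbb{B}$ so that $\|p_\tau(v)-p_\tau(0)\|<1$, for all $v\in\mathbb{B}$. Then the ranges of the $p_\tau(v)$ form an equivariant bundle isomorphic to $\mathbb{B}\times\tau$. Let
\[M=\{\pi_v:v\in\partial\mathbb{B}\}\cong S^7/F,\]
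a closed subset of $P$. For $\pi\in M$, it follows that $\pi(p_\iota)$ has rank $1$ and $\pi(p_\sigma)$ has rank $2$. Moreover, the spaces $\pi[p_\sigma Bp_\iota]$, with the continuous sections given by $p_\sigma Bp_\iota$, form a bundle over $M$ isomorphic to $\mathcal{E}$. As the range of $\pi(f_\tau)$ is an $\Mat_\tau$-module, we also get
\begin{equation}\label{Ranks}
\operatorname{rank}\pi(f_\iota)=m_\iota\qquad\text{and}\qquad\operatorname{rank}\pi(f_\sigma)=2m_\sigma.
\end{equation}

\emph{The covering.} Take $\pi\in M$, which is solitary by Theorem \ref{YSolitary}. Say $O_\pi\cap\supp f_\iota$ has $n$ points and let $d$ be the common dimension of the spaces $\Hi_\pi(u)$. Then $nd=m_\iota$, by \eqref{ZeroOne} and \eqref{Ranks}. By \eqref{CentralType}, there are exactly $nd^2$ arrows from any one of these points to the set of all $n$ of them. The disjoint bisections $(U_g)_{g\in\Theta_\iota}$ provide $m_\iota^2=n^2d^2$ such arrows, so $n=1$.

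Call this single point $u(\pi)$. The map $u:M\to\supp f_\iota$ is injective and has a closed graph, by Proposition \ref{Closed} (1) and the fact that the points of $M$ are solitary. As $M$ and $\supp f_\iota$ are compact Hausdorff, $u$ is a homeomorphism onto its image. Now let
\[\mathcal{A}=\{\gamma\in H:\s(\gamma)\in u[M]\text{ and }f_\sigma(\rg(\gamma))>0\}.\]
This is open in $\s^{-1}[u[M]]$, so $u^{-1}\circ\s:\mathcal{A}\to M$ is a local homeomorphism. By \eqref{CentralType}, the lines over the arrows between any two units $u',u''\in O_\pi$ act so as to give a direct sum decomposition of $\mathrm{Hom}(\Hi_\pi(u'),\Hi_\pi(u''))$. With \eqref{ZeroOne}, this yields a linear isomorphism
\begin{equation}\label{Linking}
\bigoplus_{\gamma\in\mathcal{A}_\pi}L_\gamma\cong\pi[f_\sigma Bf_\iota].
\end{equation}
So every fibre $\mathcal{A}_\pi$ has exactly $2m_\sigma m_\iota$ points, by \eqref{Ranks}. As $\mathcal{A}$ is Hausdorff, it is thus a finite covering of $M$.

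\emph{The contradiction.} Multiplying on the left and right by our bisections defines an action of $\Theta=\Theta_\sigma\times\Theta_\iota$ on $\mathcal{A}$ by deck transformations. The sections $w_g$ lift this to a projective action on $L|_\mathcal{A}$ with constant cocycle. The corresponding twisted group algebra is $\Mat_\sigma\otimes\Mat_\iota^{\mathrm{op}}$, which is simple and has $e=e_\sigma\otimes e_\iota$ as a minimal projection.

Let $\mathcal{L}$ be the direct image of $L|_\mathcal{A}$. Each $b\in C_c(H,L)$ restricts to a continuous section of $\mathcal{L}$, which \eqref{Linking} takes to $\pi\mapsto\pi(f_\sigma bf_\iota)$. These sections span every fibre, so \eqref{Linking} identifies $e\mathcal{L}$ with the bundle of spaces $\pi[p_\sigma Bp_\iota]$, i.e. $e\mathcal{L}\cong\mathcal{E}$. As $\pi_1(M)=F$ has no subgroup of index $2$, Proposition \ref{Split} says that $\mathcal{E}$ is a sum of line bundles. This contradicts Proposition \ref{NonSplit}.
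\end{proof}

\begin{cor}
There is a countable inverse semigroup whose tight C*-algebra has no Hausdorff model.
\end{cor}

\begin{proof}
Let $S$ be the inverse semigroup of compact open bisections of the groupoid $\mathcal{G}$ in Proposition \ref{Ample}. The tight groupoid of $S$ is $\mathcal{G}$, by \cite[Theorem 4.8]{Exel2010}, so its tight C*-algebra is $C^*(\mathcal{G})\cong A$, by \cite[Theorem 13.3]{Exel2008}.
\end{proof}

Renault showed in \cite{Renault2008} that every separable C*-algebra with a Cartan subalgebra is the reduced C*-algebra of a second countable twisted Hausdorff \'etale groupoid. Together with Remark \ref{Essential}, this gives the following.

\begin{cor}
There is an amenable effective groupoid whose essential C*-algebra is not Morita equivalent to any separable C*-algebra with a Cartan subalgebra.
\end{cor}

Essential C*-algebras of this kind are the ones that Exel and Pitts describe in \cite{ExelPitts} by means of `weak' Cartan subalgebras. So their theory covers new algebras, not just new subalgebras of the old ones.

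Lastly, we note that the finite group in our construction could not have been abelian.

\begin{prp}\label{Abelian}
If a finite abelian group acts on a compact metrisable space then the C*-algebra of its groupoid of germs has a Cartan subalgebra and hence a Hausdorff model.
\end{prp}

\begin{proof}
Call the group $F'$ and the space $X'$. As in \S\ref{Groupoids}, the algebra $A'$ in question is a quotient of $C(X')\rtimes F'$. Let $F'$ act on $A'$ by conjugation with its canonical unitaries. Averaging gives a faithful conditional expectation onto the fixed point algebra $D'$, which is the image of $C(X'/F')\otimes C^*(F')$ and is thus abelian. As $D'$ contains the canonical unitaries, it is maximal abelian. The spectral subspaces of the action span $A'$ and consist of normalisers of $D'$, so $D'$ is a Cartan subalgebra.
\end{proof}

This explains why the small examples usually used to exhibit non-Hausdorff pathology, built from actions of $\Z/2$ or the Klein group, do not give new C*-algebras. Our group $F$ is the smallest one with an irreducible representation, namely $\sigma$, that is not induced from a character. It would be interesting to know exactly which finite groups can take its place, and whether a \emph{simple} C*-algebra of a non-Hausdorff \'etale groupoid can fail to have a Hausdorff model.

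\end{document}
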